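\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\uc}{u_{\rm curl}}
\newcommand{\up}{u_{\rm pol}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\om}{\omega}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\eqdefa}{\overset{\rm def}{=}}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}

\begin{document}

\title[One component regularity beyond $L^2$]{Critical one component regularity for the 3-D Navier-Stokes system beyond the $L^2$ framework}
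\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be the Fujita-Kato solution of the Navier-Stokes system with initial data in $\dot H^{\frac12}(\R^3)$. We prove that if $v$ blows up at a finite time $T^\star$, then
$$
\int_0^{T^\star}\|v(t)\cdot e\|^p_{\dot B^{-1+\frac2p+\frac3q}_{q,\infty}}dt=\infty
$$
for every unit vector $e$, every $p$ in $]2,6[$ and every $q$ in $[2,3]$ such that $\frac1p+\frac2q>1$. Scaling invariant criteria of this type were known for $q=2$. As a consequence, the criterion $\nabla(v\cdot e)\in L^p_t(L^q_x)$, with $\frac2p+\frac3q=2$, extends from $q\leq2$ to $q<3$. The proof couples the $L^{\frac32}$ estimate of one component of the vorticity with the kinetic energy of the planes orthogonal to $e$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the behavior of a single component of the velocity near a possible singularity of the incompressible Navier-Stokes system
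$$
(NS)\qquad\left\{\begin{array}{l}
\partial_tv+\dive(v\otimes v)-\Delta v+\nabla P=0,\qquad(t,x)\in\R^+\times\R^3,\\
\dive v=0,\\
v|_{t=0}=v_0.
\end{array}\right.
$$
The solutions we consider are those of H. Fujita and T. Kato \cite{FK}. We shall use the following classical facts (see \cite[Chapter 5]{BCD} and \cite[Theorem 1.2]{CZ}).

\begin{thm}\label{FKthm}
Let $v_0$ be a divergence free vector field in $\dot H^{\frac12}$. Then $(NS)$ has a unique maximal solution $v$ in $C([0,T^\star[;\dot H^{\frac12})\cap L^2_{\rm loc}([0,T^\star[;\dot H^{\frac32})$. It is continuous on $]0,T^\star[$ with values in $\dot H^\sigma$ for every $\sigma\geq\frac12$. If $T^\star$ is finite, then $\|v(t)\|_{L^6}\geq c(T^\star-t)^{-\frac14}$.
\end{thm}

The system is invariant under the scaling $v\mapsto\ell v(\ell^2t,\ell x)$, and so are the norms of the Ladyzhenskaya-Prodi-Serrin criterion. It is conjectured that this criterion needs only one component, namely that for any unit vector $e$,
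\begin{equation}\label{conj}
T^\star<\infty\Longrightarrow\int_0^{T^\star}\|v(t)\cdot e\|_{L^m}^pdt=\infty\with\frac2p+\frac3m=1\andf m>3.
\end{equation}
This problem has been approached from two sides.

\medbreak
The first approach keeps the space $L^p$ in time and asks for some regularity in space. J.-Y. Chemin and P. Zhang proved in \cite{CZ} that if the initial vorticity belongs to $L^{\frac32}$, then
\begin{equation}\label{CZcrit}
T^\star<\infty\Longrightarrow\int_0^{T^\star}\|v(t)\cdot e\|^p_{\dot H^{\frac12+\frac2p}}dt=\infty
\end{equation}
for $p$ in $]4,6[$. The range was enlarged to $]4,\infty[$ by J.-Y. Chemin, P. Zhang and Z. Zhang \cite{CZZ}, and to $[2,\infty[$ by B. Han, Z. Lei, D. Li and N. Zhao \cite{HLLZ}. Recently, W. Luo, Z. Yin and P. Zheng \cite{LYZ} replaced the Sobolev space by $\dot B^{\frac12+\frac2p}_{2,\infty}$ for $p$ in $]2,\infty[$. M. Guo, S. Xiong and C. Zhao \cite{GXZ} did the same for $p=2$ and $H^1$ data, and they removed the hypothesis on the initial vorticity from \eqref{CZcrit} for $p>2$. All these spaces are built on $L^2$.

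The second approach asks for no regularity, but for more than $L^p$ in time. D. Chae and J. Wolf \cite{CW} treated the subcritical case $\frac2p+\frac3m<1$. W. Wang, D. Wu and Z. Zhang \cite{WWZ} reached the critical line with the Lorentz space $L^{p,1}_t(L^m_x)$. A variant in the Chemin-Lerner space $\widetilde L^p_t(\dot B^0_{m,1})$ is given in \cite{GWX} (we rely on its description in \cite{GXZ}). These critical conditions require an $\ell^1$ summation over the scales.

\medbreak
Our main result keeps $L^p$ in time and leaves the $L^2$ framework in space.

\begin{thm}\label{main}
Let $v$ be a solution given by Theorem \ref{FKthm} and let $e$ be a unit vector. Assume that
\begin{equation}\label{range}
2<p<6,\qquad2\leq q\leq3\andf\frac1p+\frac2q>1.
\end{equation}
If $T^\star$ is finite, then
$$
\int_0^{T^\star}\|v(t)\cdot e\|^p_{\dot B^s_{q,\infty}}dt=\infty\with s\eqdefa-1+\frac2p+\frac3q\,\cdotp
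$$
\end{thm}

These spaces have the same scaling for all $q$, and they increase strictly with $q$. The value $q=\frac{12}5$ is allowed for every $p$ in $]2,6[$, and
$$
\dot H^{\frac12+\frac2p}\subsetneq\dot B^{\frac12+\frac2p}_{2,\infty}\subsetneq\dot B^{\frac14+\frac2p}_{\frac{12}5,\infty}.
$$
Thus Theorem \ref{main} improves the criterion of \cite{CZ} in its whole range, and those of \cite{CZZ,HLLZ,LYZ} for $2<p<6$, with no hypothesis on the initial vorticity. For $p<3$, it applies to the space $L^p_t(\dot B^{\frac2p}_{3,\infty})$. It neither contains nor follows from \cite{WWZ,GWX}. For instance, if $\phi$ is a nonzero Schwartz function, the function
$$
(T^\star-t)^{-\frac12}\,|\log(T^\star-t)|^{-1}\,\phi\bigl(x/\sqrt{T^\star-t}\,\bigr)
$$
belongs near $T^\star$ to our spaces and not to theirs.

Since $\|a\|_{\dot B^1_{q,\infty}}\lesssim\|\nabla a\|_{L^q}$, the case $s=1$ gives the following criterion.

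\begin{cor}\label{grad}
Let $q$ be in $[2,3[$ and $\frac2p+\frac3q=2$. If $T^\star$ is finite, then
$$
\int_0^{T^\star}\|\nabla(v(t)\cdot e)\|_{L^q}^pdt=\infty.
$$
\end{cor}

The case $q=2$ goes back to J. Wolf \cite{Wolf}, and the case $\frac32<q\leq2$ follows from \eqref{CZcrit} by Sobolev embedding. For $q>2$, the earlier criteria on $\nabla(v\cdot e)$ in $L^p_t(L^q_x)$ that we know of, such as \cite{ZP}, are not scaling invariant.

\medbreak
We do not prove \eqref{conj}. The last condition in \eqref{range} is equivalent to $s>1-\frac1q$, so some regularity is still needed. Nor do we improve on \cite{LYZ} when $p\geq6$.

\section{Ideas and structure of the proof}

By rotation, we take $e=(0,0,1)$. We argue by contradiction, and assume from now on that $T^\star$ is finite and that $v^3$ belongs to $L^p(0,T^\star;\cB)$, with $\cB\eqdefa\dot B^s_{q,\infty}$. We are free to increase $q$ within the range \eqref{range}. If $p<3$ we take $q=3$, and otherwise we take $q$ slightly smaller than $\frac{2p}{p-1}$. We may therefore assume that
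\begin{equation}\label{range2}
\frac{12}5\leq q\leq3\andf\frac12<s<1.
\end{equation}

Following \cite{GXZ}, we first subtract a solution of the heat equation. We fix $t_0$ in $]0,T^\star[$ and, for a constant $A\geq1$ to be chosen at the end, we set
$$
V(t)\eqdefa e^{(t-t_0)\Delta}v(t_0),\qquad u\eqdefa\frac{v-V}A\andf w\eqdefa Au^3=v^3-V^3.
$$
We write $u^\h=(u^1,u^2)$, $\nabla_\h^\perp=(-\partial_2,\partial_1)$ and
$$
\om\eqdefa\partial_1u^2-\partial_2u^1,\qquad\Pi(u)\eqdefa-\sum_{i,j=1}^3\Delta^{-1}\partial_i\partial_j(u^iu^j).
$$

\begin{lem}\label{reduc}
The field $u$ belongs to $C^1([t_0,T^\star[;W^{k,\frac32})$ for every $k$, and
\begin{align}
&\partial_tu+A\dive(u\otimes u)-\Delta u+A\nabla\Pi(u)=F,\label{equ}\\
&\partial_t\om+v\cdot\nabla\om-\Delta\om=\partial_3v^3\,\om-\nabla_\h^\perp v^3\cdot\partial_3u^\h+G.\label{eqom}
\end{align}
There exist two functions $\gamma\geq1$ in $L^2(t_0,T^\star)$ and $\mu$ in $L^p(t_0,T^\star)$, independent of $A$, such that
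$$
\|F(t)\|_{L^2}+\|G(t)\|_{L^{\frac32}}\leq\gamma(t)\andf\|v^3(t)\|_\cB+\|w(t)\|_\cB\leq\mu(t).
$$
\end{lem}

As in \cite{CZ}, we use the horizontal Biot-Savart law:
\begin{equation}\label{BS}
u=\uc+\up\with\uc\eqdefa(\nabla_\h^\perp\Delta_\h^{-1}\om,0)\andf\up\eqdefa(-\nabla_\h\Delta_\h^{-1}\partial_3u^3,u^3).
\end{equation}
Both fields are divergence free, and their Fourier transforms are pointwise orthogonal. We also borrow from \cite{CZ} the $L^{\frac32}$ energy estimate on $\om$ and the notation $\om_\alpha=|\om|^{\alpha-1}\om$. The poloidal part $\up$ will be measured in
$$
\cH\eqdefa L^2\bigl(\R_{x_3};\dot H^{\frac12}(\R^2)\bigr).
$$
This is a limiting case of the anisotropic norms of $v^3$ used in \cite{CZ,HLLZ}.

Let us explain where the restriction $q=2$ comes from. The $L^{\frac32}$ estimate produces the integral of $\om_{\frac12}\nabla_\h^\perp v^3\cdot\partial_3u^\h$. On each horizontal plane, $\om_{\frac12}$ is in $L^3$ and the Biot-Savart law puts $\partial_3\uc$ in $L^6$. Smaller exponents are not available, and H\"older's inequality then requires $v^3$ to be in $L^2$. To go further, we need to control $\partial_3u^\h$ in $L^2(\R^2)$. This is the dissipation associated with the kinetic energy of a plane, which leads to the following quantities.

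\begin{defi}\label{slices}
We define six functions of $x_3$, all the norms being taken on $\R^2\times\{x_3\}$:
\begin{align*}
E&\eqdefa\|u^\h\|^2_{L^2_\h},&n&\eqdefa\|\om_{\frac34}\|_{L^2_\h},&a&\eqdefa\|u\|_{\dot H^{\frac12}_\h},\\
g&\eqdefa\|\nabla u^\h\|_{L^2_\h},&d&\eqdefa\|\nabla\om_{\frac34}\|_{L^2_\h},&b&\eqdefa\|\nabla u\|_{\dot H^{\frac12}_\h}.
\end{align*}
Here $\nabla$ is the full gradient. We set
$$
\cE\eqdefa\|E\|_{L^\infty}+\|n\|_{L^2}^2+\|\up\|_\cH^2\andf\cD\eqdefa\|d\|_{L^2}^2+\|ng\|_{L^2}^2+\|\nabla\up\|_\cH^2.
$$
\end{defi}

The quantity $\cE$ is scaling invariant. The idea of bounding $E$ by means of the one dimensional backward heat kernel is due to \cite{CW}; see also \cite[Section 2]{WWZ}. Used alone, it loses a sum over the scales, which is the reason for the Lorentz space in \cite{WWZ}. Here this sum will be controlled by the estimates on $\om$ and $\up$.

Given $T$ in $]t_0,T^\star[$, we define for $t<T$
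\begin{equation}\label{weights}
\begin{gathered}
r\eqdefa\sqrt{T-t},\qquad\Phi\eqdefa\frac1{\sqrt{4\pi}\,r}\,e^{-\frac{x_3^2}{4r^2}},\qquad\Psi\eqdefa\Bigl(1+\frac{x_3^2}{10r^2}\Bigr)^{-\frac14},\\
\Xi\eqdefa1+\Psi+\frac E{48}\andf M(\xi_3)\eqdefa1+\frac{|r\xi_3|^{\frac12}}{1+|r\xi_3|^{\frac12}}\,\cdotp
\end{gathered}
\end{equation}
We shall use $\Xi$ as a weight in the estimate of $\om$. Its last term produces the dissipation $\|ng\|_{L^2}^2$, in the same way as a bounded subharmonic function produces a Carleson measure in Uchiyama's lemma. The time dependence of $\Psi$ and $M$ produces, as in Alinhac's ghost weight method, the additional term in
$$
\cK\eqdefa\cD+\frac1{r^2}\int_\R\Psi\Bigl(n^2+\|\up\|^2_{\dot H^{\frac12}_\h}\Bigr)dx_3.
$$

The proof rests on the next three propositions. Each of them holds at any time $t$ in $[t_0,T[$ at which $\cE(t)\leq1$, and the constants depend only on $p$ and $q$.

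\begin{prop}\label{propom}
We have
$$
\frac d{dt}\int_\R\Xi n^2dx_3+\|d\|_{L^2}^2+\frac1{48}\|ng\|_{L^2}^2+\frac1{20r^2}\int_\R\Psi n^2dx_3\leq C\bigl(\mu\cK^{1-\frac1p}+\gamma\cK^{\frac14}+\gamma\bigr).
$$
\end{prop}

\begin{prop}\label{proppol}
We have, with $c>0$,
$$
\frac d{dt}\bigl\|M(D_3)^{\frac12}\up\bigr\|_\cH^2+c\|\nabla\up\|_\cH^2+\frac c{r^2}\int_\R\Psi\|\up\|^2_{\dot H^{\frac12}_\h}dx_3\leq C\bigl(\mu\cK^{1-\frac1p}+\gamma\cK^{\frac14}\bigr).
$$
\end{prop}

\begin{prop}\label{propE}
We have
$$
\frac d{dt}\int_\R\Phi E\,dx_3\leq C\bigl(\cK+\mu^p+\gamma r^{-\frac12}\bigr).
$$
\end{prop}

The constants do not depend on $A$, because each nonlinear term will contain $v^3$ or $w=Au^3$ as a factor. We can thus make $\cE$ small by choosing $A$ large, and conclude by a continuity argument.

\medbreak
Section \ref{secred} contains the proof of Lemma \ref{reduc} and the equation on $E$. Section \ref{secLP} gathers estimates at fixed time. The three propositions are proved in Sections \ref{secom}, \ref{secpol} and \ref{secE}, and Theorem \ref{main} in Section \ref{secend}.

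We write $X\lesssim Y$ for $X\leq CY$, and $L^\rho_\vv(L^m_\h)$ for $L^\rho(\R_{x_3};L^m(\R^2))$. The conjugate exponent of $q$ is $q'$, and a prime on a function of $x_3$ denotes its derivative. For $y$ in $\R$, we set $\delta_yf(x)=f(x_\h,x_3+y)-f(x)$.

\section{The finite energy part of the solution}\label{secred}

\begin{proof}[Proof of Lemma \ref{reduc}]
On $[t_0,T^\star]$, the field $V$ is bounded in $\dot H^\sigma$ for every $\sigma\geq\frac12$. Hence $V$ and its derivatives are bounded in $L^3\cap L^\infty$, and its derivatives of positive order are bounded in $L^2$. As $\dot H^{\frac12+\frac2p}\subset\cB$, we can take $\mu=2\|v^3\|_\cB+\|V^3\|_\cB$.

Let $\widetilde u=v-V$ and let $\mathbb P$ be the Leray projector. By Theorem \ref{FKthm}, $v\otimes v$ is continuous on $[t_0,T^\star[$ with values in $W^{k,\frac32}$ for every $k$. The regularity of $u$ follows from the formula
$$
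\widetilde u(t)=-\int_{t_0}^te^{(t-t')\Delta}\mathbb P\dive(v\otimes v)(t')\,dt'.
$$
In particular, $\widetilde u$ belongs to all the spaces $H^k$. It satisfies
$$
\partial_t\widetilde u+v\cdot\nabla\widetilde u-\Delta\widetilde u+\nabla P=-\widetilde u\cdot\nabla V-V\cdot\nabla V.
$$
The energy estimate and Gronwall's lemma show that $\widetilde u$ belongs to $L^\infty(t_0,T^\star;L^2)$ and that $\nabla\widetilde u$ belongs to $L^2(t_0,T^\star;L^2)$.

Equation \eqref{equ} holds with $AF=-\mathbb P(V\cdot\nabla\widetilde u+v\cdot\nabla V)$. Let $\om_V=\partial_1V^2-\partial_2V^1$. Subtracting the heat equation on $\om_V$ from the third component of the vorticity equation, we get \eqref{eqom} with
$$
AG=\partial_3v^3\,\om_V-\nabla_\h^\perp v^3\cdot\partial_3V^\h-v\cdot\nabla\om_V.
$$
By H\"older's inequality, $\|AF\|_{L^2}+\|AG\|_{L^{\frac32}}\leq C_V(1+\|\widetilde u\|_{L^2}+\|\nabla\widetilde u\|_{L^2})$. This provides $\gamma$.
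\end{proof}

Let us multiply the horizontal part of \eqref{equ} by $2u^\h$ and integrate over $\R^2$. As $A\dive_\h u^\h=-\partial_3w$, we obtain
\begin{equation}\label{eqE}
\begin{gathered}
\partial_tE-E''+2g^2=S\with\\
S\eqdefa-2\int_{\R^2}\bigl(\partial_3w\,Q+w\,u^\h\cdot\partial_3u^\h-F^\h\cdot u^\h\bigr)dx_\h\andf Q\eqdefa\frac12|u^\h|^2+\Pi(u).
\end{gathered}
\end{equation}

\section{Some estimates at fixed time}\label{secLP}

In this section and in Lemmas \ref{tilt} and \ref{pollem}, $u$ is any divergence free field which belongs to $W^{k,\frac32}$ for all $k$. The function $w$ is any element of $L^3\cap\cB$ whose gradient belongs to all the spaces $H^k$. No relation between $u$ and $w$ is assumed.

We denote by $\Delta_j$ and $\Delta_l^\vv$ the homogeneous dyadic blocks in $\xi$ and in $\xi_3$, and by $S_j^\h$ the cut-off to the frequencies $|\xi_\h|\lesssim2^j$ (see \cite{BCD}). We set $w_j=\Delta_jw$, so that $\|w\|_\cB=\sup_j2^{js}\|w_j\|_{L^q}$. Bernstein's inequality gives
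\begin{equation}\label{bern}
\|w_j\|_{L^\rho_\vv(L^m_\h)}\lesssim2^{j\left(1-\frac2p-\frac1\rho-\frac2m\right)}\|w\|_\cB\quad\hbox{for }\rho,m\geq q.
\end{equation}
Applying $\nabla_\h$ or $|D_\h|^{\frac12}$ to $w_j$ costs a factor $2^j$ or $2^{\frac j2}$. As $2<p<6$, we deduce that for any $J$ in $\Z$, the functions $w_{<J}=\sum_{j<J}w_j$ and $w_{\geq J}=w-w_{<J}$ satisfy
\begin{equation}\label{split}
\begin{gathered}
\|w_{<J}\|_{L^\infty}\lesssim2^{J\left(1-\frac2p\right)}\|w\|_\cB,\\
\|w_{\geq J}\|_{L^3}\lesssim2^{-\frac{2J}p}\|w\|_\cB\andf\|w_{\geq J}\|_{L^4}\lesssim2^{J\left(\frac14-\frac2p\right)}\|w\|_\cB.
\end{gathered}
\end{equation}

We shall repeatedly use the change of scale
\begin{equation}\label{scale}
(u,w,r)\longmapsto\bigl(\ell u(\ell\,\cdot),\ \ell w(\ell\,\cdot),\ r/\ell\bigr).
\end{equation}
It preserves $\cE$ and multiplies $\cK$ by $\ell^2$. Up to a bounded factor, it multiplies $\|w\|_\cB$ by $\ell^{\frac2p}$. Consequently, if a quantity is multiplied by $\ell^2$ and is bounded by $C\|w\|_\cB$ when $\cK=1$, uniformly in $r$, then it is always bounded by $C\|w\|_\cB\cK^{1-\frac1p}$. The case $\cK=0$ is trivial, since then $u=0$.

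The first lemma shows that $\cE$ and $\cD$ control the whole velocity.

\begin{lem}\label{ab}
If $\cE\leq1$, then
$$
\|u\|_{L^\infty_\vv(L^2_\h)}+\|a\|_{L^2}\lesssim1,\qquad\|b\|_{L^2}^2\lesssim\cD\andf\frac1{r^2}\int_\R\Psi a^2dx_3\lesssim\cK.
$$
\end{lem}

\begin{proof}
As $\partial_3u^3=-\dive_\h\up^\h$, the derivative of $\|u^3\|^2_{L^2_\h}$ with respect to $x_3$ is bounded by $C\|\up\|^2_{\dot H^{1/2}_\h}$. Hence $\|u^3\|_{L^\infty_\vv(L^2_\h)}\lesssim\|\up\|_\cH\leq1$.

On each plane, $\uc$ is an orthogonal projection of $u^\h$. Thus $\|\uc\|_{L^2_\h}\leq1$ and $\|\nabla\uc\|_{L^2_\h}\leq g$. Moreover $|\nabla\om|=\frac43|\om_{\frac34}|^{\frac13}|\nabla\om_{\frac34}|$, and $L^{\frac32}(\R^2)\subset\dot H^{-\frac13}(\R^2)$. Therefore
$$
\|\uc\|_{\dot H^{\frac23}_\h}\lesssim\|\om\|_{L^{\frac32}_\h}=n^{\frac43}\andf\|\nabla\uc\|_{\dot H^{\frac23}_\h}\lesssim\|\nabla\om\|_{L^{\frac32}_\h}\lesssim n^{\frac13}d.
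$$
Interpolating between $L^2$ and $\dot H^{\frac23}$, we get
$$
\|\uc\|_{\dot H^{\frac12}_\h}\lesssim n\andf\|\nabla\uc\|_{\dot H^{\frac12}_\h}\lesssim(ng)^{\frac14}d^{\frac34}.
$$
The lemma follows from \eqref{BS} and H\"older's inequality.
\end{proof}

The terms which contain $\partial_3w$ will be estimated by duality, using the norm
$$
\|f\|_X\eqdefa\|f\|_{L^{q'}}+\sup_{0<|y|\leq1}|y|^{-\frac12}\|\delta_yf\|_{L^{q'}}.
$$

\begin{lem}\label{dual}
We have $\displaystyle\Bigl|\int_{\R^3}\partial_3w\,f\,dx\Bigr|\lesssim\|w\|_\cB\|f\|_X$.
\end{lem}

\begin{proof}
As $s>0$ and $\Delta_l^\vv\Delta_j=0$ if $j\leq l-N_0$, we have $\|\Delta_l^\vv\partial_3w\|_{L^q}\lesssim2^{l(1-s)}\|w\|_\cB$. As the kernel of $\Delta_l^\vv$ has mean zero, we have $\|\Delta_l^\vv f\|_{L^{q'}}\lesssim\min(1,2^{-\frac l2})\|f\|_X$. The series $\sum_l2^{l(1-s)}\min(1,2^{-\frac l2})$ converges by \eqref{range2}.
\end{proof}

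The next lemma deals with the flux of energy in \eqref{eqE}, pressure included.

\begin{lem}\label{flux}
Let $W$ be either the function $1$ or the function $(1+x_3^2/10)^{-\frac14}$. Assume that $\cE\leq1$ and that $\int_\R(Wa^2+b^2)\,dx_3\leq\kappa^2$. Then
\begin{equation}\label{Wa}
\|W^{\frac12}a\|_{L^\rho}\lesssim\kappa\quad\hbox{for }2\leq\rho\leq\infty.
\end{equation}
Moreover, if a function $\chi$ of $x_3$ satisfies $|\chi|+|y|^{-\frac12}|\delta_y\chi|\lesssim W$ for $0<|y|\leq1$, then
$$
\Bigl|\int_{\R^3}\chi\,\partial_3w\,Q\,dx\Bigr|\lesssim\|w\|_\cB\,\kappa^{\frac4q}.
$$
\end{lem}

\begin{proof}
We have $|a'|\leq b$ and $|W'|\lesssim W\leq1$. Hence $\|W^{\frac12}a\|_{H^1(\R)}\lesssim\kappa$, which gives \eqref{Wa}.

On $\R^2$, the embedding $\dot H^{\frac1q}\subset L^{2q'}$ and interpolation give
$$
\|f\|_{L^{2q'}_\h}\lesssim\|f\|_{L^2_\h}^{1-\frac2q}\|f\|_{\dot H^{\frac12}_\h}^{\frac2q}.
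$$
We apply this to $u$ and to $\delta_yu$. Using Lemma \ref{ab}, \eqref{Wa} and $\|\delta_yu\|_\cH\leq|y|\kappa$, we get
$$
\|W^{\frac1q}u\|_{L^\rho_\vv(L^{2q'}_\h)}\lesssim\kappa^{\frac2q}\quad\hbox{for }\rho\geq q,\andf\|\delta_yu\|_{L^q_\vv(L^{2q'}_\h)}\lesssim(|y|\kappa)^{\frac2q}.
$$
Since $q\leq3$, we can take $\rho=2q'$ and $\rho=\frac q{q-2}$. As $W$ changes by a bounded factor under translations of size at most $1$, H\"older's inequality yields
$$
\|W^{\frac2q}u\otimes u\|_{L^{q'}}+|y|^{-\frac2q}\|W^{\frac2q}\delta_y(u\otimes u)\|_{L^{q'}}\lesssim\kappa^{\frac4q}\quad\hbox{for }0<|y|\leq1.
$$
The weight $W^{\frac{2q'}q}$ is either $1$ or comparable to $(1+|x_3|)^{-\frac1{q-1}}$. As $q>2$, it belongs to the Muckenhoupt class $A_1(\R^3)$. The operators $\Delta^{-1}\partial_i\partial_j$ are therefore bounded on $L^{q'}(W^{\frac{2q'}q}dx)$ (see \cite[Chapter V]{Stein}), and they commute with $\delta_y$. So the last inequality also holds with $Q$ in place of $u\otimes u$. Since $\frac12\leq\frac2q\leq1$, we infer that $\|\chi Q\|_X\lesssim\kappa^{\frac4q}$, and Lemma \ref{dual} concludes the proof.
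\end{proof}

\section{Proof of the estimate for the vorticity}\label{secom}

We begin with the term which forced $q=2$ in the previous works.

\begin{lem}\label{tilt}
If $\cE\leq1$ and $\cD\leq1$, then
$$
\int_\R\Bigl|\int_{\R^2}\om_{\frac12}\,\nabla_\h^\perp w\cdot\partial_3u^\h\,dx_\h\Bigr|\,dx_3\lesssim\|w\|_\cB.
$$
\end{lem}

\begin{proof}
Let $\theta=\om_{\frac12}$, and let $I_j(x_3)$ be the inner integral with $w_j$ in place of $w$. We set
$$
\alpha\eqdefa\frac53-\frac4q,\qquad\frac1m\eqdefa\frac23-\frac1q=\frac\alpha2+\frac{1-\alpha}4\andf\rho\eqdefa\frac q{q-2}\,\cdotp
$$
By \eqref{range2}, we have $0\leq\alpha\leq\frac13$ and $\rho\geq q$. Hence \eqref{bern} gives
\begin{equation}\label{wj}
\|N_j\|_{L^\rho}\lesssim2^{-\frac{2j}p}\|w\|_\cB\with N_j(x_3)\eqdefa\|w_j\|_{L^q_\h}+2^{-j}\|\nabla_\h w_j\|_{L^q_\h}.
\end{equation}
As $\dot H^{\frac12}(\R^2)\subset L^4(\R^2)$, we also have
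\begin{equation}\label{d3u}
\|\partial_3u^\h\|_{L^m_\h}\lesssim g^\alpha b^{1-\alpha}.
\end{equation}

Let us first consider $j<0$. Since $\|\theta\|_{L^3_\h}=n^{\frac23}$ and $\frac13+\frac1q+\frac1m=1$, we get
$$
|I_j|\lesssim2^jN_j\,(ng)^\alpha\,b^{1-\alpha}\,n^{\frac23-\alpha}.
$$
The functions $ng$, $b$ and $n$ are bounded in $L^2(\R)$, and their exponents add up to $\frac53-\alpha=\frac4q$. Their product is thus bounded in $L^{\frac q2}$, which is the dual of $L^\rho$. By \eqref{wj}, we have $\|I_j\|_{L^1}\lesssim2^{j(1-\frac2p)}\|w\|_\cB$. This is summable over $j<0$ because $p>2$.

For $j\geq0$, we use the regularity of $\theta$. As observed in \cite{CZ}, $\theta$ is the image of $\om_{\frac34}$ by a function which is H\"older continuous of exponent $\frac23$. Hence, for $y$ in $\R^2$,
$$
\|\theta(\cdot+y)-\theta\|_{L^3_\h}\lesssim\min(n,|y|d)^{\frac23}\leq n^\alpha(|y|d)^{\frac23-\alpha}.
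$$
It follows that
\begin{equation}\label{theta}
\|\theta-S_j^\h\theta\|_{L^3_\h}+2^{-j}\|\nabla_\h S_j^\h\theta\|_{L^3_\h}\lesssim n^\alpha(2^{-j}d)^{\frac23-\alpha}.
\end{equation}
Since $\nabla_\h^\perp\cdot u^\h=\om$, an integration by parts in $x_\h$ gives $I_j=I_j^1-I_j^2$ with
\begin{align*}
I_j^1&\eqdefa\int_{\R^2}\Bigl((\theta-S_j^\h\theta)\nabla_\h^\perp w_j-w_j\nabla_\h^\perp S_j^\h\theta\Bigr)\cdot\partial_3u^\h\,dx_\h,\\
I_j^2&\eqdefa\int_{\R^2}w_j\,S_j^\h\theta\,\partial_3\om\,dx_\h.
\end{align*}
From \eqref{d3u} and \eqref{theta}, we deduce that
$$
|I_j^1|\lesssim2^{j\left(\frac13+\alpha\right)}N_j\,(ng)^\alpha\,b^{1-\alpha}\,d^{\frac23-\alpha}.
$$
The same H\"older inequality as above gives
$$
\|I_j^1\|_{L^1}\lesssim2^{2j\left(1-\frac2q-\frac1p\right)}\|w\|_\cB,
$$
which is summable over $j\geq0$ by \eqref{range}. Finally, $\om_{\frac34}$ is bounded in $L^6(\R^3)$ by Sobolev embedding. So $\theta$ is bounded in $L^9$ and $\nabla\om$ in $L^{\frac95}$, and
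$$
\|I_j^2\|_{L^1}\lesssim\|w_j\|_{L^3}\|\theta\|_{L^9}\|\partial_3\om\|_{L^{\frac95}}\lesssim2^{-\frac{2j}p}\|w\|_\cB.
$$
This is also summable, and the lemma is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propom}]
Let us write $f=\om_{\frac34}$, and note that $1\leq\Xi\leq3$. We multiply \eqref{eqom} by $\frac32\Xi\om_{\frac12}$ and integrate over $\R^3$. The integration by parts in the Laplacian is justified as in \cite[Lemma 3.1]{CZ}: one replaces $\om_{\frac12}$ by $\om(\om^2+\delta)^{-\frac14}$ and lets $\delta$ tend to $0$. This shows that $\nabla f$ is in $L^2$ and that
\begin{equation}\label{idom}
\frac d{dt}\int_\R\Xi n^2dx_3+\frac43\int_\R\Xi d^2dx_3=\int_\R(\partial_t\Xi+\Xi'')n^2dx_3+R_1+R_2+R_3,
\end{equation}
where, after an integration by parts in the term $\partial_3v^3\om$,
\begin{gather*}
R_1\eqdefa-\int_{\R^3}v^3f\Bigl(\frac12\Xi'f+3\Xi\,\partial_3f\Bigr)dx,\\
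R_2\eqdefa-\frac32\int_{\R^3}\Xi\,\om_{\frac12}\nabla_\h^\perp v^3\cdot\partial_3u^\h\,dx\andf R_3\eqdefa\frac32\int_{\R^3}\Xi\,\om_{\frac12}G\,dx.
\end{gather*}

Let us study the contribution of the weight. With $Y=x_3^2/(10r^2)$, we compute
$$
-(\partial_t\Psi+\Psi'')=\frac\Psi{r^2}\Bigl(\frac Y{4(1+Y)}-\frac Y{8(1+Y)^2}+\frac1{20(1+Y)}\Bigr)\geq\frac\Psi{20r^2}\,\cdotp
$$
By \eqref{eqE}, we have $\partial_tE+E''=2E''-2g^2+S$. As $|E'|\leq2g$ and $|n'|\leq d$,
$$
2\int_\R E''n^2dx_3=-4\int_\R E'nn'\,dx_3\leq\|ng\|_{L^2}^2+16\|d\|_{L^2}^2.
$$
Therefore
$$
\int_\R(\partial_t\Xi+\Xi'')n^2dx_3\leq-\frac1{20r^2}\int_\R\Psi n^2dx_3-\frac1{48}\|ng\|_{L^2}^2+\frac13\|d\|_{L^2}^2+\frac1{48}\int_\R Sn^2dx_3.
$$
Inserting this in \eqref{idom}, we see that the left-hand side in Proposition \ref{propom} is at most $C(|R_1|+\dots+|R_6|)$, with
$$
R_4\eqdefa\int_{\R^3}n^2\partial_3w\,Q\,dx,\quad R_5\eqdefa\int_{\R^3}n^2w\,u^\h\cdot\partial_3u^\h dx,\quad R_6\eqdefa\int_{\R^3}n^2F^\h\cdot u^\h dx.
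$$

As $\|n\|_{L^2}\leq1$ and $\|n\|_{L^\infty}^2\lesssim\|d\|_{L^2}$, the forcing terms satisfy
$$
|R_3|\lesssim\gamma\andf|R_6|\leq\gamma\|n\|_{L^\infty}\|n\|_{L^2}\lesssim\gamma\cK^{\frac14}.
$$

The four other terms are multiplied by $\ell^2$ under \eqref{scale}, where $v^3$ is rescaled like $w$. It is thus enough to bound them by $C\mu$ when $\cK=1$. In that case $f$ is bounded in $H^1(\R^3)$ and $n$ in $H^1(\R)$.

For $R_1$, we have $|\Xi'|\lesssim\Psi/r+g$, so that $\|\Xi'f\|_{L^2}\lesssim1$. By \eqref{split},
$$
|R_1|\lesssim\|v^3f\|_{L^2}\leq\|v^3_{<0}\|_{L^\infty}\|f\|_{L^2}+\|v^3_{\geq0}\|_{L^3}\|f\|_{L^6}\lesssim\mu.
$$
As $\Xi$ is bounded and depends only on $x_3$, Lemma \ref{tilt} gives $|R_2|\lesssim\mu$. The function $n^2$ is bounded and H\"older continuous of exponent $\frac12$. Hence Lemmas \ref{ab} and \ref{flux}, with $W=1$, give $|R_4|\lesssim\mu$ and $\|u\|_{L^4}\lesssim\|a\|_{L^4}\lesssim1$. Using \eqref{split} again, we obtain
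$$
|R_5|\leq\|ng\|_{L^2}\bigl(\|n\|_{L^2}\|w_{<0}\|_{L^\infty}+\|n\|_{L^\infty}\|w_{\geq0}\|_{L^4}\|u\|_{L^4}\bigr)\lesssim\mu.
$$
This proves the proposition.
\end{proof}

\section{Proof of the estimate for the poloidal part}\label{secpol}

We shall use the Kato-Ponce inequality on $\R^2$ (see \cite{GO}): if $1<q_i\leq\infty$ and $\frac1{q_1}+\frac1{q_2}=\frac1{q_3}+\frac1{q_4}=\frac12$, then
\begin{equation}\label{KP}
\|f_1f_2\|_{\dot H^{\frac12}}\lesssim\||D_\h|^{\frac12}f_1\|_{L^{q_1}}\|f_2\|_{L^{q_2}}+\|f_1\|_{L^{q_3}}\||D_\h|^{\frac12}f_2\|_{L^{q_4}}.
\end{equation}

\begin{lem}\label{pollem}
If $\cE\leq1$ and $\cD\leq1$, then
$$
\|\nabla_\h(u\otimes u)\|_X\lesssim1\andf\|wu\|_\cH\lesssim\|w\|_\cB.
$$
\end{lem}

\begin{proof}
By Lemma \ref{ab}, $u$ and $\nabla u$ are bounded in $\cH$. For $\frac12\leq\sigma\leq1$, we have $|\xi_\h|^{\sigma-\frac12}(1+|\xi_3|)^{\frac12}\lesssim1+|\xi|$. So $u$ is bounded in $H^{\frac12}(\R;\dot H^\sigma(\R^2))$, which implies that
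\begin{equation}\label{sob}
\|u\|_{L^\rho_\vv(\dot H^\sigma_\h)}+|y|^{-\frac12}\|\delta_yu\|_{L^2_\vv(\dot H^\sigma_\h)}\lesssim1\quad\hbox{for }2\leq\rho<\infty.
\end{equation}
Let $\nu=\frac{2q}{q-2}$, so that $\frac12+\frac1\nu=\frac1{q'}$ and $\dot H^{\frac2q}(\R^2)\subset L^\nu(\R^2)$. We use \eqref{sob} with $\sigma=1$ and $\sigma=\frac2q$. It gives $\|\nabla_\h(u\otimes u)\|_{L^{q'}}\lesssim\|\nabla_\h u\|_{L^2}\|u\|_{L^\nu}\lesssim1$ and
$$
\|\delta_y\nabla_\h(u\otimes u)\|_{L^{q'}}\lesssim\|\delta_y\nabla_\h u\|_{L^2}\|u\|_{L^\nu}+\|\nabla_\h u\|_{L^\nu_\vv(L^2_\h)}\|\delta_yu\|_{L^2_\vv(L^\nu_\h)}\lesssim|y|^{\frac12}.
$$
This is the first inequality.

For the second one, we apply \eqref{KP} to $w_ju$ on each plane, and then \eqref{bern}. If $j<0$, the exponents $(4,4,\infty,2)$ give
$$
\|w_ju\|_\cH\lesssim\bigl(\||D_\h|^{\frac12}w_j\|_{L^\infty_\vv(L^4_\h)}+\|w_j\|_{L^\infty}\bigr)\|u\|_\cH\lesssim2^{j\left(1-\frac2p\right)}\|w\|_\cB.
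$$
If $j\geq0$, we take the exponents $(q,\nu,4,4)$. By \eqref{sob} with $\sigma=1$, the function $|D_\h|^{\frac12}u$ is bounded in $L^4(\R^3)$. Hence
$$
\|w_ju\|_\cH\lesssim\||D_\h|^{\frac12}w_j\|_{L^q}+\|w_j\|_{L^4}\lesssim\Bigl(2^{j\left(\frac12-s\right)}+2^{j\left(\frac14-\frac2p\right)}\Bigr)\|w\|_\cB.
$$
Both series converge, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proppol}]
We test \eqref{equ} against $\phi\eqdefa M(D_3)|D_\h|\up$. This field is divergence free and orthogonal to $\uc$ in the Fourier variables. With a unitary Fourier transform, we get
\begin{equation}\label{idpol}
\begin{split}
\frac d{dt}\bigl\|M(D_3)^{\frac12}\up\bigr\|_\cH^2&+\int_{\R^3}\bigl(2M|\xi|^2-\partial_tM\bigr)|\xi_\h|\,|\widehat{\up}|^2d\xi\\
&=2A\sum_{i,j=1}^3\int_{\R^3}u^iu^j\partial_j\phi^i\,dx+2\int_{\R^3}F\cdot\phi\,dx.
\end{split}
\end{equation}
We have $1\leq M\leq2$ and
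$$
-\partial_tM=\frac1{4r^2}\,\frac{|r\xi_3|^{\frac12}}{(1+|r\xi_3|^{\frac12})^2}\,\cdotp
$$
Distinguishing the cases $|r\xi_3|\leq1$ and $|r\xi_3|\geq1$, we find that
$$
2M|\xi|^2-\partial_tM\geq|\xi|^2+\frac{|r\xi_3|^{\frac12}}{16r^2}\,\cdotp
$$
Moreover $\Psi\lesssim(r/|x_3|)^{\frac12}$. Hardy's inequality $\||x_3|^{-\frac14}f\|_{L^2(\R)}\lesssim\|f\|_{\dot H^{1/4}(\R)}$ then shows that the second term of \eqref{idpol} controls the two dissipative terms of the proposition.

By interpolation, the forcing term is bounded by
$$
C\gamma\||D_\h|\up\|_{L^2}\lesssim\gamma\|\up\|_\cH^{\frac12}\|\nabla\up\|_\cH^{\frac12}\leq\gamma\cK^{\frac14}.
$$
In the nonlinear term, we use $Au^3=w$. If $i=3$ or $j=3$, the corresponding integral is bounded by
$$
C\|wu\|_\cH\|\nabla\up\|_\cH.
$$
If $i$ and $j$ are in $\{1,2\}$, then $A\phi^i=M(D_3)|D_\h|^{-1}\partial_i\partial_3w$ by \eqref{BS}. The corresponding integral is
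$$
\int_{\R^3}\partial_3w\;M(D_3)|D_\h|^{-1}\partial_i\,\partial_j(u^iu^j)\,dx.
$$
These two expressions are multiplied by $\ell^2$ under \eqref{scale}, so we may assume that $\cK=1$. The horizontal Riesz transforms $|D_\h|^{-1}\partial_i$ are bounded on $L^{q'}$. So is $M(D_3)$, uniformly in $r$, by Mikhlin's theorem in one variable. As these operators commute with $\delta_y$, they are bounded on $X$. Lemmas \ref{dual} and \ref{pollem} bound both expressions by $C\mu$, which ends the proof.
\end{proof}

\section{Proof of the estimate for the energy of the planes}\label{secE}

\begin{proof}[Proof of Proposition \ref{propE}]
As $\partial_t\Phi+\Phi''=0$, Equation \eqref{eqE} gives
$$
\frac d{dt}\int_\R\Phi E\,dx_3+2\int_\R\Phi g^2dx_3=\int_\R\Phi S\,dx_3.
$$
The contribution of $F$ is at most $2\gamma\|\Phi\|_{L^2(\R)}\lesssim\gamma r^{-\frac12}$. Moreover,
$$
2|w\,u^\h\cdot\partial_3u^\h|\leq|\partial_3u^\h|^2+w^2|u^\h|^2,
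$$
and the first term on the right is absorbed by the dissipation. It remains to prove that
\begin{equation}\label{goalE}
\Bigl|\int_{\R^3}\Phi\,\partial_3w\,Q\,dx\Bigr|+\int_{\R^3}\Phi\,w^2|u^\h|^2dx\lesssim\cK+\mu^p.
\end{equation}

This inequality is invariant under \eqref{scale}, so we may assume that $\max(\cK,r^{-2})=1$. If $r=1$ and $\cK\leq1$, we set $W=\Psi$. If $r>1$ and $\cK=1$, we set $W=1$. In both cases, Lemma \ref{ab} shows that Lemma \ref{flux} applies with $\chi=\Phi$ and $\kappa^2=C\cK$. Since $\cK\leq1$ and $\frac2q>1-\frac1p$, we obtain
$$
\Bigl|\int_{\R^3}\Phi\,\partial_3w\,Q\,dx\Bigr|\lesssim\mu\cK^{\frac2q}\leq\mu\cK^{1-\frac1p}\leq\cK+\mu^p.
$$
Inequality \eqref{Wa} also gives $\|\Phi a^2\|_{L^2}\lesssim\cK\leq\cK^{\frac34}$. If $\mu>0$, which we may assume, we choose $J$ such that $2^J\sim\mu^{\frac p2}$. Using \eqref{split}, $\|\Phi\|_{L^1}=1$ and $\|u\|_{L^4_\h}\lesssim a$, we get
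$$
\int_{\R^3}\Phi\,w^2|u^\h|^2dx\lesssim\|w_{<J}\|^2_{L^\infty}+\|w_{\geq J}\|_{L^4}^2\|\Phi a^2\|_{L^2}\lesssim\mu^p+\mu^{\frac p4}\cK^{\frac34}.
$$
Young's inequality yields \eqref{goalE}.
\end{proof}

\section{The closure of the estimates}\label{secend}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varepsilon$ in $]0,1[$ be a small number, which will depend only on $p$ and $q$. We first choose $t_1$ in $[t_0,T^\star[$ such that
$$
\int_{t_1}^{T^\star}(\mu^p+\gamma^2)\,dt\leq\varepsilon.
$$
As $\gamma\geq1$, this implies that $T^\star-t_1\leq\varepsilon$. We then choose $A$ so large that $\cE(t_1)\leq\varepsilon$. This is possible because $\mu$ and $\gamma$ do not depend on $A$.

Let $t_2$ in $]t_1,T^\star[$ be such that $\cE\leq1$ on $[t_1,t_2]$, and let $T$ be in $]t_2,T^\star[$. On $[t_1,t_2]$, the quantity
$$
\cF\eqdefa\int_\R\Xi n^2dx_3+\bigl\|M(D_3)^{\frac12}\up\bigr\|_\cH^2
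$$
satisfies $\|n\|_{L^2}^2+\|\up\|_\cH^2\leq\cF\leq3\cE$. Adding Propositions \ref{propom} and \ref{proppol} and using Young's inequality, we get
$$
\frac{d\cF}{dt}+c\,\cK\leq C(\mu^p+\gamma^2).
$$
Hence, with a constant independent of $T$ and $t_2$,
\begin{equation}\label{close}
\|n(t_2)\|_{L^2}^2+\|\up(t_2)\|_\cH^2+\int_{t_1}^{t_2}\cK\,dt\leq C\varepsilon.
\end{equation}

We now integrate Proposition \ref{propE}. As $\int_{t_1}^{t_2}r^{-1}dt\leq2\sqrt\varepsilon$, we deduce from \eqref{close} that
$$
\int_\R\Phi(t_2)E(t_2)\,dx_3\leq\|E(t_1)\|_{L^\infty}+C\sqrt\varepsilon\leq C\sqrt\varepsilon.
$$
When $T$ decreases to $t_2$, the left-hand side tends to $E(t_2,0)$. All our hypotheses are invariant under vertical translations, so that $\|E(t_2)\|_{L^\infty}\leq C\sqrt\varepsilon$. Together with \eqref{close}, this gives $\cE(t_2)\leq C\sqrt\varepsilon\leq\frac12$ if $\varepsilon$ is small enough.

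The function $\cE$ is continuous by Lemma \ref{reduc}. It follows that $\cE\leq1$ on the whole interval $[t_1,T^\star[$. As $\cD\leq\cK$, Inequality \eqref{close} shows that $\cD$ is integrable on this interval. Since $v=Au+V$, Lemma \ref{ab} and the embedding $\dot H^{\frac12}(\R^2)\subset L^4(\R^2)$ give
\begin{equation}\label{final}
\int_{t_1}^{T^\star}\|\nabla v(t)\|^2_{L^2_\vv(L^4_\h)}dt<\infty.
\end{equation}

To conclude, we use the $\dot H^1$ energy estimate for $(NS)$. For any function $f$, we have $\|f\|_{L^2_\vv(L^4_\h)}\|f\|_{L^\infty_\vv(L^2_\h)}\lesssim\|f\|_{L^2}\|\nabla f\|_{L^2}$. Therefore
\begin{align*}
\frac12\frac d{dt}\|\nabla v\|_{L^2}^2+\|\nabla^2v\|_{L^2}^2&\leq\int_{\R^3}|\nabla v|^3dx\leq\|\nabla v\|^2_{L^2_\vv(L^4_\h)}\|\nabla v\|_{L^\infty_\vv(L^2_\h)}\\
&\leq\|\nabla^2v\|_{L^2}^2+C\|\nabla v\|^2_{L^2_\vv(L^4_\h)}\|\nabla v\|_{L^2}^2.
\end{align*}
By \eqref{final} and Gronwall's lemma, $v$ is bounded in $\dot H^1$, hence in $L^6$, on $[t_1,T^\star[$. This contradicts Theorem \ref{FKthm}, and Theorem \ref{main} is proved.
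\end{proof}

\end{document}
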